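\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Up}{\Upsilon}
\newcommand{\na}{\nabla}
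\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\rm\bf Example}

\title[Conformally invariant quantization on curved manifolds]
{Conformally invariant quantization -- the complete classification on curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every dimension $n\geq3$, every irreducible bundle of symbols and every pair of density weights, we decide whether there is a natural conformally invariant quantization on curved manifolds. The answer agrees with the known flat one except at the doubly critical weights, which occur in even dimensions. At these weights there is no curved quantization, apart from one family built from the critical GJMS operator, and its adjoint. The same method shows that the critical GJMS operator is the only one among the exceptional linear operators of Eastwood and Slov\'ak which exists on curved manifolds. This confirms a conjecture of Gover and Hirachi.
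\end{abstract}

\maketitle

\section{Introduction}

A quantization assigns to each symbol a differential operator having it as the principal symbol. On a manifold $M$ of dimension $n\geq3$ with a conformal structure of signature $(p,q)$, one asks for a quantization which depends on this structure only. The problem goes back to Duval, Lecomte and Ovsienko \cite{DLO}. For operators between the spaces $\cE[w]$ of conformal densities, the symbols split into the irreducible pieces
$$
\cS_k[\de]:=\cE^{(a_1\ldots a_k)_0}[\de]
$$
of trace-free symmetric tensors. Thus, given integers $k,\ell\geq0$ and weights $\de,w\in\bbR$, we look for a conformally invariant bilinear differential operator
\begin{equation}\label{Q}
\begin{split}
&Q:\cS_k[\de]\times\cE[w]\to\cE[w+\de-2\ell],\\
&Q(\si,f)=\si^{a_1\ldots a_k}\na_{a_1}\cdots\na_{a_k}\De^\ell f+lot,
\end{split}
\end{equation}
where $lot$ stands for terms of lower order in $f$. In the \emph{flat} problem, $Q$ lives on $\bbR^{p,q}$ and commutes with the Lie algebra $\fg=\mathfrak{so}(p+1,q+1)$ of conformal Killing fields. In the \emph{curved} problem, $Q$ is a universal formula in the Levi--Civita connection and its curvature, and must be independent of the choice of metric on every conformal manifold.

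\v Silhan \cite[Theorem 3.3]{Si} solved the curved problem for all $w$ when $\de$ lies outside the set of \emph{critical weights} $\Si_{k,\ell}=\Si^0_k\cup\Si'_\ell\cup\Si''_{k,\ell}$, where
\begin{gather*}
\Si^0_k=\{j+1-n-2k\mid j=1,\ldots,k\},\\
\Si'_\ell=\{j-1\mid j=1,\ldots,\ell\},\qquad
\Si''_{k,\ell}=\{j-k-\tfrac n2\mid j=1,\ldots,\ell\}.
\end{gather*}
He conjectured that this set is minimal. Michel \cite{Mi} proved the conjecture and settled the flat problem: for critical $\de$, a flat quantization exists only for finitely many $w$, which he determined. This leaves the curved problem at critical weights. The difficulty is that the flat solutions are built from invariant powers of the Laplacian, and for $n$ even the powers above $n/2$ have no curved analogue \cite{Gr,GH}.

Here we solve the curved problem for all values of the parameters. The set $\Si^0_k$ is disjoint from $\Si'_\ell\cup\Si''_{k,\ell}$. The set $\Si'_\ell\cap\Si''_{k,\ell}$ of \emph{doubly critical} weights is empty for $n$ odd, and for $n$ even it consists of the integers $\de$ with $0\leq\de\leq\ell-k-\frac n2$. Put
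$$
\cA_j=\{k+\ell-i\mid i=1,\ldots,j\},\qquad
\cB_j=\{\ell+1-\tfrac n2-i\mid i=1,\ldots,j\}.
$$
Our main result, Theorem \ref{main}, says that the weights $w$ for which \eqref{Q} exists on curved manifolds are exactly those in the last column of the following table.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{cl|c|c}
 &\text{weight of the symbol}&\text{flat}&\text{curved}\\ \hline
\text{(i)}&\de\notin\Si_{k,\ell}&\bbR&\bbR\\
\text{(ii)}&\de=j+1-n-2k\in\Si^0_k&\cA_j&\cA_j\\
\text{(iii)}&\de=j-1\in\Si'_\ell\setminus\Si''_{k,\ell}&\cB_j&\cB_j\\
\text{(iv)}&\de=j-k-\frac n2\in\Si''_{k,\ell}\setminus\Si'_\ell&\cA_j\cup\cB_j&\cA_j\cup\cB_j\\
\text{(v)}&\de\in\Si'_\ell\cap\Si''_{k,\ell},\ \ (k,\ell)=(0,\de+\frac n2)&\cB_{\de+1}&\{0,\de\}\\
\text{(vi)}&\de\in\Si'_\ell\cap\Si''_{k,\ell},\ \ (k,\ell)\neq(0,\de+\frac n2)&\cB_{\de+1}&\emptyset
\end{array}
\end{equation}

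The existence part is proved in Section \ref{sconstr} by tractor formulae which avoid the missing powers of the Laplacian. Section \ref{sflat} gives a short derivation of the flat column. The obstruction in cases (v) and (vi) is found in Section \ref{sdouble}: we linearize $Q$ in the metric and test the result on finite-dimensional $\fg$-modules of sections.

The last argument also applies to linear operators. Eastwood and Slov\'ak \cite{ES} showed that all flat invariant operators between irreducible bundles have curved analogues, except possibly those which join the two ends of a BGG resolution in even dimensions. Gover and Hirachi \cite[Introduction]{GH} conjectured that, apart from $\De^{n/2}$, none of these exceptional operators has a curved analogue, and they proved this for densities. We prove the full statement in Theorem \ref{long}.

\section{Conformal geometry and tractors}

\subsection{Notation}
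We use the conventions of \cite{BEG,Si}. Under a rescaling $\hat g=e^{2\Up}g$, the first order variation of the Schouten tensor $P_{ab}$ is $-\na_a\Up_b$, where $\Up_a=\na_a\Up$. We put $\cE=\cE[0]$. Sections of $\cE[-n]$ can be integrated, so formal adjoints are defined invariantly.

An operator is \emph{natural} if it is given by a universal polynomial formula in the metric, its inverse, $\na$ and the curvature. An \emph{operator of type} $(k,\ell,\de,w)$ is a natural conformally invariant bilinear differential operator between the spaces in \eqref{Q}. A \emph{flat operator} of this type is a $\fg$-equivariant bilinear differential operator between these spaces on $\bbR^{p,q}$. Every operator restricts to a flat one. By homogeneity and Schur's lemma, in both cases
$$
Q(\si,f)=\la(Q)\,\si^{a_1\ldots a_k}\na_{a_1}\cdots\na_{a_k}\De^\ell f+lot
$$
for a constant $\la(Q)$, and the terms $lot$ vanish for constant $\si$ on $\bbR^{p,q}$. We call $Q$ a \emph{quantization}, respectively a \emph{flat quantization}, if $\la(Q)\neq0$.

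The \emph{dual weight} is
$$
w^*:=2\ell-n-\de-w,
$$
so the target of $Q$ is $\cE[-n-w^*]$. Taking the formal adjoint of $Q(\si,\cdot)$ turns a quantization of type $(k,\ell,\de,w)$ into one of type $(k,\ell,\de,w^*)$. Note that
\begin{equation}\label{dual}
w^*\in\cB_j\iff
\begin{cases}w\in\cB_j&\text{if }\de=j-1,\\ w\in\cA_j&\text{if }\de=j-k-\frac n2.\end{cases}
\end{equation}

A formula is \emph{strongly invariant} if it stays conformally invariant when each argument is twisted by an arbitrary vector bundle with a connection, and $\na$ is read as the coupled connection. This property is preserved by compositions and formal adjoints. An invariant linear operator of first order is strongly invariant, because its twisted version is determined by the operator, its principal symbol and the twisting connection.

\subsection{Tractors}
A choice of metric splits the standard tractor bundle as $\cE^B=\cE[1]\oplus\cE_b[1]\oplus\cE[-1]$, with inclusions $Y$, $Z$, $X$ of the three summands. The tractor $X$ is invariant. The only nonzero products in the tractor metric are $\langle X,Y\rangle=1$ and $\langle Z_a,Z_b\rangle=g_{ab}$. The tractor connection is invariant and preserves this metric. Put $\nu_w=n+2w-2$ and $\Box=\De+wP_a{}^a$ on $\cE[w]$. The operator
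$$
D_B:\cE[w]\to\cE_B[w-1],\qquad D_Bf=\nu_w\bigl(wY_Bf+Z_B{}^b\na_bf\bigr)-X_B\Box f
$$
is strongly invariant \cite{BEG,GP}, and so is $\Box$ on $\cE[1-\frac n2]$. We write $D^*$ for the formal adjoint of $D$.

\subsection{The flat model}
On $\bbR^{p,q}$, in the frame $Y,Z_b,X$, the tractor connection is $\partial_a+\Ga_a$ with
\begin{equation}\label{Gamma}
\Ga_aX=Z_a,\qquad\Ga_aZ_b=-g_{ab}Y,\qquad\Ga_aY=0.
\end{equation}
Let $a(\xi)$ be a polynomial and put $a^b=\partial a/\partial\xi_b$. If $\Psi$ has constant components in this frame, then $a(\na)(\Psi e^{\xi\cdot x})=a(\xi+\Ga)\Psi\,e^{\xi\cdot x}$, where
\begin{equation}\label{taylor}
\begin{split}
&a(\xi+\Ga)Y=aY,\qquad a(\xi+\Ga)Z_b=aZ_b-a_bY,\\
&a(\xi+\Ga)X=aX+a^bZ_b-\tfrac12(\De_\xi a)Y.
\end{split}
\end{equation}
Put $\Phi_w(\xi)=\nu_w(wY+\xi^bZ_b)-|\xi|^2X$. For $D$ on $\cE[w]$, and for the adjoint of $D$ on $\cE[w^*]$, we have
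\begin{equation}\label{Dexp}
De^{\xi\cdot x}=\Phi_w(\xi)e^{\xi\cdot x},\qquad
D^*(\Psi e^{-\eta\cdot x})=\langle\Phi_{w^*}(\eta),\Psi\rangle e^{-\eta\cdot x}.
\end{equation}

We label irreducible bundles by weights of $\fg$ in the usual way, so that $\cS_k[\de]$ has the label $(\de+k,k,0,\ldots,0)$. The centre of $U(\fg)$ acts on the sections of an irreducible bundle by scalars. The corresponding infinitesimal character is the label plus $(\frac n2,\frac n2-1,\ldots)$, see \cite{BE}. For $\cS_k[\de]$, its first two entries are
\begin{equation}\label{char}
\La_1=\de+k+\tfrac n2,\qquad\La_2=k+\tfrac n2-1,
\end{equation}
and the others depend only on $n$. By the Harish-Chandra isomorphism, there are central elements $C_2$ and $C_4$ which act on every $\cS_k[\de]$ by $\La_1^2+\La_2^2$ and $\La_1^4+\La_2^4$, respectively.

\section{Tractor construction of the quantization}\label{sconstr}

\subsection{The case $\ell=0$}
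For noncritical $\de$, this case is treated in \cite{Ra} and \cite[Theorem 3.1]{Si}. We need it for all weights, and with strong invariance in both arguments.

\begin{proposition}\label{tracefree}
Suppose that $\de\notin\Si^0_k$, or that $\de=j+1-n-2k\in\Si^0_k$ and $w\in\{k-j,\ldots,k-1\}$. Then there is a strongly invariant quantization of type $(k,0,\de,w)$. In all other cases there is no flat quantization of this type.
\end{proposition}

\begin{proof}
Put $c_r(w)=r(w-r+1)$ and $m=n+\de+2k-2$. Starting from $f_0=f$ and $\si_0=\si$, define $f_r\in\cE_{(a_1\ldots a_r)_0}[w]$ and $\si_r\in\cS_{k-r}[\de]$ by
$$
f_{r+1}=\na f_r+c_r(w)Pf_{r-1},\qquad
\si_{r+1}=\dv\si_r+c_r(m)\,\iota_P\si_{r-1}.
$$
Here $\iota$ is contraction, and all expressions in the $f_r$ are projected to their symmetric trace-free part. Denote the first order conformal variation by a dot. On $\cE_{(a_1\ldots a_r)_0}[w]$, the variation of the projected $\na$ is $(w-2r)\,d\Up$. On $\cS_{k-r}[\de]$, the variation of $\dv$ is $(m-2r)\,\iota_{d\Up}$. Since $c_{r+1}(w)=c_r(w)+w-2r$ and $\dot P=-\na d\Up$, induction gives
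$$
\dot f_r=c_r(w)\,d\Up\,f_{r-1},\qquad\dot\si_r=c_r(m)\,\iota_{d\Up}\si_{r-1}.
$$
No derivatives are commuted here, so this holds for twisted $f$ and $\si$ too. The variation of $Q=\sum_{r=0}^k\ga_r\,\si_r\cdot f_{k-r}$ is therefore
$$
\dot Q=\sum_{r=1}^k\bigl(\ga_rc_r(m)+\ga_{r-1}c_{k-r+1}(w)\bigr)\,(\iota_{d\Up}\si_{r-1})\cdot f_{k-r}.
$$
Thus $Q$ is strongly invariant if
\begin{equation}\label{rec}
r(m-r+1)\ga_r+(k-r+1)(w-k+r)\ga_{r-1}=0,\qquad r=1,\ldots,k.
\end{equation}

Conversely, a flat operator of type $(k,0,\de,w)$ has constant coefficients and total order $k$. The trace-free symmetric $k$-tensors occur exactly once in $S^r\bbR^n\otimes S^{k-r}\bbR^n$, so the operator has the above form. Equivariance under the special conformal fields means $\dot Q=0$ for linear $\Up$, which forces \eqref{rec}.

It remains to solve \eqref{rec} with $\ga_0=1$. This is always possible if $m\notin\{0,\ldots,k-1\}$, that is, if $\de\notin\Si^0_k$. If $m=j-1$ with $1\leq j\leq k$, the first $j$ equations are solvable if and only if $\prod_{r=1}^j(w-k+r)=0$. In that case we may take $\ga_r=0$ for $r\geq j$.
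\end{proof}

\subsection{Two ways to increase $\ell$}
Both constructions are instances of the curved translation principle \cite{ER}. The first is \v Silhan's \cite[Proposition 3.2]{Si}. We include a short computation of its leading coefficient. Put
$$
r_{k,\ell}(\de)=(\ell-1-\de)(n+2k+2\de-2\ell).
$$
The set $\Si'_\ell\cup\Si''_{k,\ell}$ consists of the roots of $r_{k,1},\ldots,r_{k,\ell}$.

\begin{proposition}\label{R}
Let $Q$ be a strongly invariant operator of type $(k,\ell-1,\de,w-1)$. Then
$$
(\sR Q)(\si,f):=D^*Q(\si,Df)
$$
is strongly invariant of type $(k,\ell,\de,w)$, and $\la(\sR Q)=r_{k,\ell}(\de)\la(Q)$.
\end{proposition}

\begin{proof}
Only the last claim needs proof. Let $a$ be homogeneous of degree $N$. Write $\nu=\nu_w$, $\nu^*=\nu_{w^*}$ and $s=n+w+w^*$, so that $\nu+\nu^*=2(s-2)$. By \eqref{taylor} and \eqref{Dexp}, the symbol of $D^*a(\na)D$ is
\begin{align*}
\langle\Phi_{w^*}(-\xi),a(\xi+\Ga)\Phi_w(\xi)\rangle
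&=\bigl((\nu+\nu^*)N-\nu w-\nu\nu^*-\nu^*w^*\bigr)|\xi|^2a-\tfrac12|\xi|^4\De_\xi a\\
&=(s-2)(2N+n+2-2s)|\xi|^2a-\tfrac12|\xi|^4\De_\xi a.
\end{align*}
A constant $\si$ is a harmonic polynomial $\si(\xi)$ of degree $k$, so
\begin{equation}\label{harm}
\De_\xi\bigl(\si(\xi)|\xi|^{2i}\bigr)=2i(n+2k+2i-2)\,\si(\xi)|\xi|^{2i-2}.
\end{equation}
Take $a=\si(\xi)|\xi|^{2\ell-2}$ and note that $s=2\ell-\de$. We obtain $\si(\xi)|\xi|^{2\ell}$ multiplied by
$$
(2\ell-2-\de)(n+2k+2\de-2)-(\ell-1)(n+2k+2\ell-4),
$$
which equals $r_{k,\ell}(\de)$.
\end{proof}

Apply $\sR^{t-1}$ to the operator $\si\Box f$ of type $(0,1,0,1-\frac n2)$ and put $\si=1$. The leading coefficient is $\prod_{i=2}^t(i-1)(n-2i)$. After normalization we recover the well-known strongly invariant operators (see \cite{GP})
\begin{equation}\label{box}
\Box_t=\De^t+lot:\cE[t-\tfrac n2]\to\cE[-t-\tfrac n2],\qquad n\text{ odd or }t<\tfrac n2.
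\end{equation}

The second construction puts one of the two tractor operators on the symbol. It increases $\ell$ and $\de$ together.

\begin{proposition}\label{U}
Let $n\geq4$, $\de\geq-k$ and $\de\neq0$. There is a strongly invariant operator
$$
\bbD^B:\cS_k[\de]\to\cS_k[\de-1]\otimes\cE^B
$$
whose $Y$-component is the identity. If $Q$ is strongly invariant of type $(k,\ell-1,\de-1,w-1)$, then
$$
(\sU Q)(\si,f):=-Q(\bbD^B\si,D_Bf)
$$
is strongly invariant of type $(k,\ell,\de,w)$, and $\la(\sU Q)=\la(Q)$.
\end{proposition}

\begin{proof}
The bundle $\cW=\cS_k[\de-1]\otimes\cE^B$ has an invariant filtration $\cW\supset\cW^1\supset\cW^2$ with successive quotients $\cS_k[\de]$, $\cS_k[\de]\otimes\cE_b$ and $\cW^2=\cS_k[\de-2]$. The irreducible constituents of the last two have labels among
$$
(\de+k-1,k+1),\quad(\de+k-1,k-1),\quad(\de+k-1,k,1),\quad(\de+k-2,k),
$$
where final zeros are omitted. For $n=4$ the third label stands for the pair $(\de+k-1,k,\pm1)$.

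We use the curved Casimir $\cC:\cW\to\cW$ of \v Cap and Sou\v cek \cite{CSo}. It is a natural invariant operator of order at most one. It preserves the filtration and, suitably normalized, acts on each irreducible constituent by the scalar by which $C_2$ acts in the flat model. In particular its principal symbol acts trivially on the constituents, so these properties persist after twisting. Let $b_0$ be the scalar for $\cS_k[\de]$, and let $b_1,\ldots,b_4$ be the values of $C_2$ for the four labels above. By \eqref{char}, the differences $b_0-b_i$ are
$$
2\de,\qquad2(\de+2k+n-2),\qquad2(\de+k+1),\qquad2(2\de+2k+n-2).
$$
They are nonzero by our assumptions. The operator $\prod_{i=1}^4(\cC-b_i)/(b_0-b_i)$ vanishes on $\cW^1$ and induces the identity on $\cW/\cW^1$. It therefore descends to the required operator $\bbD$.

On $\bbR^{p,q}$, homogeneity shows that the $Z$- and $X$-components of $\bbD\si$ vanish for constant $\si$. Then $\bbD^B\si=Y^B\si$. Since $Y$ is parallel,
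$(\sU Q)(\si,f)=-Q(\si,Y^BD_Bf)=Q(\si,\De f)$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{exist}
For every $w$ in the last column of \eqref{table}, there is a quantization of type $(k,\ell,\de,w)$. In cases {\rm(i)--(iv)} it can be chosen strongly invariant.
\end{theorem}

\begin{proof}
In cases (i) and (ii), apply $\sR^\ell$ to the quantization of type $(k,0,\de,w-\ell)$ from Proposition \ref{tracefree}. None of the factors $r_{k,i}(\de)$ vanishes.

In cases (iii) and (iv), $j$ is the only $i\in\{1,\ldots,\ell\}$ with $r_{k,i}(\de)=0$. By \eqref{dual} and passing to the adjoint, we may assume $w\in\cB_j$. Write $w=\ell-\frac n2-b$ with $0\leq b\leq j-1$, and put
$$
t=\begin{cases}j-b&n\text{ odd},\\ \min(j-b,\frac n2-1)&n\text{ even},\end{cases}
\qquad a=j-b-t.
$$
Thus $t\geq1$ and $a\geq0$. We claim that $\de-a\notin\Si_{k,b}$. Indeed, for $1\leq i\leq b$ we have $r_{k,i}(\de-a)=r_{k,i+a}(\de)\neq0$, because $i+a<j$. Also $\de-a\geq j-a-k-\frac n2\geq1-k-\frac n2$, which exceeds every element of $\Si^0_k$. Hence case (i) provides a strongly invariant quantization $Q_0$ of type $(k,b,\de-a,-t-\frac n2)$. By \eqref{box},
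$$
Q_1(\si,f):=Q_0(\si,\Box_tf)
$$
is a strongly invariant quantization of type $(k,j-a,\de-a,t-\frac n2)$. We put
\begin{equation}\label{formula}
Q:=\sR^{\ell-j}\,\sU^aQ_1.
\end{equation}

If $a>0$, we must check the assumptions of Proposition \ref{U} at the weights $\de'=\de-a+1,\ldots,\de$. In this situation $n$ is even and $j-a=b+\frac n2-1$. In case (iii) we have $\de'\geq j-a\geq1$. In case (iv) we have $\de'\geq b-k\geq-k$. Moreover, $\de$ is then an integer smaller than $\ell$ which is not in $\Si'_\ell$, so $\de'\leq\de<0$. Thus \eqref{formula} is defined. It has type $(k,\ell,\de,w)$, and
$$
\la(Q)=\la(Q_1)\prod_{i=j+1}^\ell r_{k,i}(\de)\neq0.
$$

In case (v), we use the critical GJMS operator $\Box_{n/2}=\De^{n/2}+lot:\cE\to\cE[-n]$, which is natural and conformally invariant \cite{GJMS}. Since $\de\notin\Si_{0,\de}$, there is a quantization $Q_0$ of type $(0,\de,\de,-n)$. Then $Q_0(\si,\Box_{n/2}f)$ is a quantization with $w=0$, and its adjoint is one with $w=\de$.
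\end{proof}

\section{Critical weights in the flat case}\label{sflat}

The flat classification is due to Michel \cite{Mi}, who used Lie algebra cohomology. To keep the paper self-contained, we derive it from an identity satisfied by $\sR$.

Let $\cD(w,w^*)$ be the $\fg$-module of differential operators $\cE[w]\to\cE[-n-w^*]$ on $\bbR^{p,q}$, and put $s=n+w+w^*$. Its principal symbols of degree $N$ form the module $\bigoplus_{k+2\ell=N}\cS_k[2\ell-s]$. The tractor connection is flat, so every operator $A$ can be twisted by it. This gives $\fg$-maps
\begin{align*}
&\sR:\cD(w-1,w^*-1)\to\cD(w,w^*),&&\sR A=D^*AD,\\
&\sT:\cD(w,w^*)\to\cD(w-1,w^*-1),&&\sT A=X^BAX_B.
\end{align*}
We apply them to flat operators $Q$ through $A=Q(\si,\cdot)$.

Both maps act on full symbols $a(x,\xi)$ by differential operators which commute with translations and are homogeneous under dilations. Each derivative in $x$ therefore lowers the degree in $\xi$, and the effect on principal symbols is the same as for constant coefficients. For $\sR$ it was computed in Proposition \ref{R}. For $\sT$ it is $-\frac12\De_\xi$, by \eqref{taylor}. In view of \eqref{harm}, for $\ell\geq1$ the map $\sT$ takes flat quantizations of type $(k,\ell,\de,w)$ to flat quantizations of type $(k,\ell-1,\de,w-1)$.

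\begin{lemma}\label{RT}
Every flat operator $Q$ of type $(k,\ell,\de,w)$ satisfies
$$
\sR\sT Q=\mu_{k,\ell}(\de)\,Q,\qquad\mu_{k,\ell}(\de):=-\ell(n+2k+2\ell-2)\,r_{k,\ell}(\de).
$$
\end{lemma}

\begin{proof}
The endomorphism $\sR\sT$ of $\cD(w,w^*)$ does not increase the order. It multiplies the principal symbols in $\cS_k[\de]$, $\de=2\ell-s$, by $\mu_{k,\ell}(\de)$. With $\theta=s-1$ and the notation \eqref{char},
\begin{align*}
4\mu_{k,\ell}(\de)&=\bigl((\La_1-\La_2)^2-\theta^2\bigr)\bigl((\La_1+\La_2)^2-\theta^2\bigr)\\
&=2(\La_1^4+\La_2^4)-(\La_1^2+\La_2^2)^2-2\theta^2(\La_1^2+\La_2^2)+\theta^4.
\end{align*}
Hence the $\fg$-endomorphism
$$
H=4\sR\sT-(2C_4-C_2^2-2\theta^2C_2+\theta^4)
$$
of $\cD(w,w^*)$ strictly lowers the order.

On symbols of degree $N$ we have $\La_1=N-s+\frac n2$. So for irrational $s$, the eigenvalues of $C_2$ on symbols of different degrees are distinct. Then $\cD(w,w^*)$ is the sum of the generalized eigenspaces of $C_2$, and all nonzero elements of one such space have the same order. Since $H$ preserves these spaces, $H=0$. For a fixed operator $A$, the coefficients of $HA$ are polynomial in $(w,w^*)$. Thus $H=0$ for all weights. The lemma follows because $\si\mapsto Q(\si,\cdot)$ intertwines the actions of $C_2$ and $C_4$.
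\end{proof}

\begin{proposition}\label{flat}
A flat quantization of type $(k,\ell,\de,w)$ exists if and only if $w$ belongs to the flat column of \eqref{table}.
\end{proposition}

\begin{proof}
Existence in cases (i)--(iv) follows from Theorem \ref{exist}. In cases (v) and (vi), write $w=\ell-\frac n2-b$ with $0\leq b\leq\de$. Then $\De^{\ell-b}$ is $\fg$-equivariant on $\cE[w]$ and $\de\notin\Si_{k,b}$, so we can compose $\De^{\ell-b}$ with a quantization from case (i).

Conversely, let $Q$ be a flat quantization. Then $Q_0=\sT^\ell Q$ is a flat quantization of type $(k,0,\de,w-\ell)$. In case (ii), Proposition \ref{tracefree} gives $w\in\cA_j$.

Now let $r_{k,j}(\de)=0$ with $1\leq j\leq\ell$. By \eqref{dual}, it suffices to show that $w$ or $w^*$ lies in $\cB_j$. Using Lemma \ref{RT} $j$ times, we get
\begin{equation}\label{vanish}
\sR^jQ_0=\mu_{k,1}(\de)\cdots\mu_{k,j}(\de)\,\sT^{\ell-j}Q=0.
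\end{equation}
Fix a constant $\si\neq0$ and complex null covectors $\xi,\eta$. For a flat operator $G$, define the number $\widehat G$ by
$$
G(\si e^{-(\xi+\eta)\cdot x},e^{\xi\cdot x})=\widehat G\,e^{-\eta\cdot x}.
$$
For any weights $v,v^*$, the tractors $\Phi_v(\xi)$ and $\Phi_{v^*}(\eta)$ lie in $Y^\perp$. By \eqref{Gamma}, $\Ga_aY^\perp\subset\bbC Y$ and $\Ga_aY=0$. So the terms containing $\Ga$ drop out when we compute $\widehat{\sR G}$ by \eqref{Dexp}. If $v$ and $v^*$ are the weight and the dual weight of $\sR G$, this gives
$$
\widehat{\sR G}=\langle\Phi_{v^*}(\eta),\Phi_v(\xi)\rangle\,\widehat G=\nu_v\nu_{v^*}(\xi\cdot\eta)\,\widehat G.
$$
For $\eta=-\xi$ we have $\widehat Q_0=\la(Q_0)\si(\xi)$, which is nonzero for a suitable null $\xi\neq0$. Since $n\geq3$, we can move $\eta$ slightly within the null cone so that also $\xi\cdot\eta\neq0$. Then \eqref{vanish} yields $\prod_{i=1}^j\nu_{w-\ell+i}\,\nu_{w^*-\ell+i}=0$. This says that $w$ or $w^*$ lies in $\cB_j$.
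\end{proof}

\section{Critical weights in the curved case}\label{sdouble}

In Sections \ref{sfinite} and \ref{slinear}, $n\geq4$ is even, and we work on $\bbR^{p,q}$ with complex coefficients.

\subsection{Finite operators}\label{sfinite}
An element of a $\fg$-module is called \emph{finite} if it lies in a finite-dimensional submodule. This applies to sections and to differential operators. Compositions and adjoints of finite operators are finite. Substituting finite sections into some of the arguments of an equivariant multilinear operator gives a finite operator.

We recall some standard facts, see \cite{BE,ES}. Let $\cV$ be the space of sections of an irreducible weighted tensor or spinor bundle. By Frobenius reciprocity, its finite part $\cV^\fin$ is zero or irreducible, and it consists of polynomial sections. Every irreducible finite-dimensional $\fg$-module $F$ arises from exactly one such bundle $\cV_F$. The module $F_{k,\de}:=\cS_k[\de]^\fin$ is nonzero exactly for $\de\in\{0,1,2,\ldots\}$, and then its highest weight is $(\de+k,k,0,\ldots,0)$. In particular,
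\begin{equation}\label{const}
\cE^\fin=\bbC,\qquad\cE[-n]^\fin=0.
\end{equation}

Let $\fp\subset\fg$ be the stabilizer of the origin. The linear functionals on $\cV$ which depend on a finite jet at the origin form the generalized Verma module $M(\cV)$. For a finite-dimensional $\fg$-module $E$, evaluation at the origin gives
\begin{equation}\label{frob}
\Hom_\fg(E,\Diff(\cV,\cE))\cong\Hom_\fp(E,M(\cV)).
\end{equation}
The functor $N\mapsto\Hom_\fp(E,N)=(N\otimes E^*)^\fp$ is exact on the parabolic category $\mathcal O^\fp$. Indeed, in this category the $\fp$-invariant vectors are the highest weight vectors of weight zero, and the Verma module of highest weight zero is projective in $\mathcal O$ \cite[Proposition 3.8]{Hu}.

\begin{lemma}\label{lift}
{\rm(a)} For every $\alpha\in F^*$ there is a finite operator $L_\alpha:\cV_F\to\cE$ with $L_\alpha f=\alpha(f)$ for all $f\in F$.

{\rm(b)} Every finite operator $C:\cE\to\cE$ has the form $C=C(1)+C'\circ d$, where $C(1)$ is a constant and $C':\cE_a\to\cE$ is finite.
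\end{lemma}

\begin{proof}
(a) The restriction map $M(\cV_F)\to F^*$ is surjective. By exactness, the identity of $F^*$ lifts to a $\fp$-map $F^*\to M(\cV_F)$. By \eqref{frob}, we obtain finite operators $L_\alpha$ with $(L_\alpha f)(0)=\alpha(f)$. The function $L_\alpha f$ is finite, hence constant.

(b) The function $C(1)$ is constant by \eqref{const}, so we may assume $C(1)=0$. All elements of the module $E$ generated by $C$ then kill constants. Thus the corresponding $\fp$-map $E\to M(\cE)$ takes values in the image of the map $M(\cE_a)\to M(\cE)$ induced by $d$. Lift it to $M(\cE_a)$ and use \eqref{frob}.
\end{proof}

By complete reducibility, a finite operator $A$ has a well-defined $\fg$-invariant component $A^\natural$. The invariant operators $\cE\to\cE[-n]$ are the multiples of $\De^{n/2}$. For finite $A:\cE\to\cE[-n]$ we can therefore define a number $\tau(A)$ by
$$
A^\natural=\tau(A)\,\De^{n/2}.
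$$
The functional $\tau$ is $\fg$-invariant, and $\tau(A^*)=\tau(A)$.

\begin{lemma}\label{tau}
If $B:\cE_a\to\cE[-n]$ is finite, then $\tau(B\circ d)=0$.
\end{lemma}

\begin{proof}
We have $(B\circ d)^\natural=B^\natural\circ d$. Invariance under translations, rotations and dilations gives $B^\natural=c\,\De^{n/2-1}\dv$. Let $\ka$ be the special conformal field with $\dv\ka=nx_1$. The form $\omega=x_2^{n-2}dx_1$ is divergence-free, whereas $\dv\cL_\ka\omega=\pm(n-2)x_2^{n-2}$ is not killed by $\De^{n/2-1}$. Hence $c=0$.
\end{proof}

Write $\cV^\dagger=\cV^*[-n]$, so that there is a pointwise pairing $\langle\cdot,\cdot\rangle:\cV\times\cV^\dagger\to\cE[-n]$. For irreducible finite-dimensional modules $F_1,F_2$, define a $\fg$-map
\begin{gather*}
\rho:\Diff(\cV_{F_1},\cV_{F_2}^\dagger)^\fin\to(F_1\otimes F_2)^*,\\
\rho(A)(f,h)=\tau\bigl(u\mapsto\langle h,A(uf)\rangle\bigr),
\end{gather*}
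where $u$ runs through $\cE$.

\begin{lemma}\label{onto}
The map $\rho$ is surjective.
\end{lemma}

\begin{proof}
By Lemmas \ref{lift}(b) and \ref{tau}, $\tau(AC)=\tau(A)\,C(1)$ for finite operators $A:\cE\to\cE[-n]$ and $C:\cE\to\cE$. Taking adjoints, we get $\tau(C^*A)=\tau(A)\,C(1)$ as well. Given $\alpha\in F_1^*$ and $\beta\in F_2^*$, put $A=L_\beta^*\De^{n/2}L_\alpha$. For $f\in F_1$ and $h\in F_2$, the operators $C_fu=L_\alpha(uf)$ and $C_hu=L_\beta(uh)$ are finite, and
$$
\rho(A)(f,h)=\tau(C_h^*\De^{n/2}C_f)=C_f(1)\,C_h(1)=\alpha(f)\beta(h).
$$
These forms span $(F_1\otimes F_2)^*$.
\end{proof}

\subsection{Linearization in the metric}\label{slinear}
Let $F_1,F_2,F_3$ be irreducible finite-dimensional modules, and let $Q:\cV_{F_3}\times\cV_{F_1}\to\cV_{F_2}^\dagger$ be a $\fg$-equivariant bilinear differential operator. It determines two $\fg$-invariant trilinear forms in $f\in F_1$, $h\in F_2$ and $\si\in F_3$:
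\begin{align*}
\phi(f,h,\si)&=\tau\bigl(u\mapsto\langle h,Q(\si,uf)\rangle\bigr)=\rho\bigl(Q(\si,\cdot)\bigr)(f,h),\\
\psi(f,h,\si)&=\tau\bigl(u\mapsto\langle h,Q(u\si,f)\rangle\bigr).
\end{align*}
The obstruction to a curved analogue is the following identity.

\begin{proposition}\label{obstr}
If $Q$ is the restriction to $\bbR^{p,q}$ of a natural conformally invariant operator, then
$$
\phi(\cL_\ka f,h,\si)+\psi(f,h,\cL_\ka\si)=0\qquad\text{for all }\ka\in\fg.
$$
\end{proposition}

\begin{proof}
A local frame field $e$ on $\bbR^n$, viewed as a $GL(n)$-valued function close to the identity, determines the metric in which it is orthonormal. It also trivializes all weighted tensor and spinor bundles. The natural operator thus becomes an operator $Q_e$ on vector-valued functions, and its coefficients depend smoothly on a finite jet of $e$. For a field of endomorphisms $\ga$, put
$$
Q'(\ga,\si,f)=\tfrac{d}{d\epsilon}\big|_{\epsilon=0}\,Q_{1+\epsilon\ga}(\si,f).
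$$
This is a trilinear differential operator. Naturality and conformal invariance say that $Q_e$ is compatible with diffeomorphisms and that
\begin{equation}\label{gauge}
Q_{ea}(\si,f)=a^{-1}Q_e(a\si,af)
\end{equation}
for functions $a$ with values in $CO(p,q)$ near the identity. A local conformal transformation $\varphi$ with Jacobian $J$ pulls the frame $1+\epsilon\ga$ back to $(1+\epsilon\varphi^*\ga)J^{-1}$, and $J$ takes values in $CO(p,q)$. Hence $Q'$ is $\fg$-equivariant.

Let $v$ be an arbitrary vector field. Split its Jacobian as $\partial v=(\partial v)_0+Kv$, where $(\partial v)_0\in\mathfrak{co}(p,q)$ and $Kv$ is symmetric and trace-free. On each of our bundles put $\cL_v=v^a\partial_a-(\partial v)_0$. For $v\in\fg$ this is the usual action. The Lie derivative of the standard frame along $v$ is $-\partial v$, so compatibility with the flow of $v$ gives
$$
Q'(\partial v,\si,f)=Q(v^a\partial_a\si,f)+Q(\si,v^a\partial_af)-v^a\partial_aQ(\si,f).
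$$
Subtracting the derivative of \eqref{gauge} in the direction $(\partial v)_0$, we obtain
\begin{equation}\label{ward}
Q'(Kv,\si,f)=Q(\cL_v\si,f)+Q(\si,\cL_vf)-\cL_vQ(\si,f).
\end{equation}

Now take $v=u\ka$ with $u\in\cE$ and $\ka\in\fg$. (Since \eqref{ward} is linear in $v$, complex values are allowed.) As $K\ka=0$, both $K(u\ka)$ and $\cL_{u\ka}-u\cL_\ka$ are obtained from $du\otimes\ka$ by invariant algebraic operations. Let $f,h,\si$ be finite and pair \eqref{ward} with $h$. This gives
$$
\langle h,Q(\si,u\cL_\ka f)\rangle+\langle h,Q(u\cL_\ka\si,f)\rangle-u\langle h,\cL_\ka Q(\si,f)\rangle=B(du).
$$
Here $B:\cE_a\to\cE[-n]$ arises by substituting $\ka,f,h,\si$ into an equivariant multilinear operator, so it is finite. The section $\langle h,\cL_\ka Q(\si,f)\rangle$ of $\cE[-n]$ is finite, hence zero by \eqref{const}. Now apply $\tau$ and use Lemma \ref{tau}.
\end{proof}

\subsection{The classification}

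\begin{theorem}\label{main}
Fix a signature $(p,q)$ with $n=p+q\geq3$, integers $k,\ell\geq0$ and weights $\de,w\in\bbR$. A natural conformally invariant quantization \eqref{Q} exists if and only if $w$ belongs to the last column of \eqref{table}. A strongly invariant one exists if and only if, in addition, $\de$ is not doubly critical.
\end{theorem}

\begin{proof}
By Theorem \ref{exist} and Proposition \ref{flat}, only the nonexistence claims for doubly critical $\de$ remain. Then $n$ is even, and both $\de$ and $m:=\ell-k-\frac n2-\de$ are nonnegative integers. Let $Q$ be a quantization. By Proposition \ref{flat} we have $w\in\cB_{\de+1}$, which means
\begin{equation}\label{weights}
w=m+k+a,\qquad w^*=m+k+b,\qquad a+b=\de,
\end{equation}
with integers $a,b\geq0$. So we are in the setting of Section \ref{slinear}, with
$$
F_1=F_{0,w},\qquad F_2=F_{0,w^*},\qquad F_3=F_{k,\de}.
$$

First we show that $F_3$ occurs in $(F_1\otimes F_2)^*$. The latter is the module of polynomial functions of bidegree $(w,w^*)$ in two null vectors $z,z'\in\bbC^{n+2}$. Let $z_1,z_2$ be the linear coordinates of weights $(1,0,0,\ldots)$ and $(0,1,0,\ldots)$. Then
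$$
z_1^a\,(z_1')^b\,(z_1z_2'-z_2z_1')^k\,\langle z,z'\rangle^m
$$
is a nonzero highest weight vector of weight $(\de+k,k,0,\ldots,0)$, as required.

Next, filter $\cD(w,w^*)^\fin$ by the order. The associated graded module embeds into $\bigoplus_{k',\ell'}\cS_{k'}[2\ell'-s]^\fin$, where $s=n+w+w^*$. The nonzero summands are pairwise non-isomorphic, so $\cD(w,w^*)^\fin$ is multiplicity-free. Since $\la(Q)\neq0$, the operators $Q(\si,\cdot)$ with $\si\in F_3$ form its unique copy of $F_3$. By Lemma \ref{onto}, $\rho$ does not vanish on this copy, and $F_3$ occurs exactly once in $(F_1\otimes F_2)^*$. Therefore
$$
\phi\neq0\qquad\text{and}\qquad\psi=c\,\phi\quad\text{for some }c\in\bbC.
$$

The algebra $\fg\oplus\fg\oplus\fg$ acts on $(F_1\otimes F_2\otimes F_3)^*$ factor by factor. Let $\mathfrak a$ be the subalgebra annihilating $\phi$. For all $\ka\in\fg$, it contains $(\ka,\ka,\ka)$ by invariance and $(\ka,0,c\ka)$ by Proposition \ref{obstr}. Since $[\fg,\fg]=\fg$, it also contains $(\ka,0,c^2\ka)$. If $c=1$, it follows that $\mathfrak a$ contains all $(0,\ka,0)$. If $c\neq1$, it contains all $(\ka,0,0)$. As $\phi\neq0$, one of the irreducible modules $F_1,F_2$ is trivial. Thus $w=0$ or $w^*=0$. By \eqref{weights}, this means $m=k=0$ and $w\in\{0,\de\}$, which is the entry of the table in case (v).

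Finally, suppose that such a $Q$ were strongly invariant. For $\ell=\de+\frac n2$ we have $r_{0,\ell+1}(\de)=-n\neq0$. Hence $\sR Q$ would be a quantization in case (vi), which we have just excluded.
\end{proof}

We turn to linear operators. Let $n$ be even and let $F$ be an irreducible finite-dimensional $\fg$-module. The BGG resolution of $F$ begins with $\cV_F$ and ends with $\cV_{F^*}^\dagger$. By the flat classification \cite{BC} (see also \cite{ES}), the equivariant differential operators $\cV_F\to\cV_{F^*}^\dagger$ form a one-dimensional space. A generator $\Box_F$ of this space is the \emph{exceptional operator} attached to $F$. For trivial $F$ it is $\De^{n/2}$.

\begin{theorem}\label{long}
Let $n\geq4$ be even. The exceptional operator $\Box_F$ is the restriction of a natural conformally invariant operator if and only if $F$ is trivial.
\end{theorem}

\begin{proof}
For trivial $F$, take the critical GJMS operator \cite{GJMS}. Let $F$ be nontrivial and put $F_1=F$, $F_2=F^*$, $F_3=\bbC$. By Lemma \ref{onto} and complete reducibility, $\rho$ maps some equivariant operator to the canonical pairing of $F$ with $F^*$. Hence $\rho(\Box_F)\neq0$.

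If $\Box_F$ had a curved analogue, Proposition \ref{obstr} would apply to $Q(\si,f)=\si\,\Box_Ff$. With $\si=1$ it gives $\rho(\Box_F)(\cL_\ka f,h)=0$ for all $\ka,f,h$. Since $\fg F=F$, this is a contradiction.
\end{proof}

\section{Comparison with related results}

Curved quantizations for generic weights were constructed in \cite{MR,CSi}, and general invariant pairings in \cite{Kr}. Orders two and three are studied in \cite{DO,LD}. Case (i) of \eqref{table} is the main theorem of \cite{Si}. For each critical $\de$, \cite[Theorem 4.3]{Si} gives a curved quantization for one value of $w$ under a bound on $\ell$. For $\de\in\Si'_\ell\cup\Si''_{k,\ell}$ that construction uses the GJMS operator of order $2\ell$. In even dimensions the bound, printed as $\ell\leq n$ in the arXiv version, must therefore be read as $\ell\leq n/2$. Formula \eqref{formula} needs no such bound and, together with its adjoint, covers all admissible $w$ in cases (iii) and (iv).

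The flat column of \eqref{table} is the subject of \cite{Mi}, which deals with conformally flat manifolds only. Theorem \ref{main} shows that the flat classification remains valid on curved manifolds in odd dimensions. In even dimensions it remains valid for symbols of degree at most $n+1$, and it first fails in degree $n+2$.

For $k=0$, flat operators of type $(0,\ell,\de,w)$ are the Ovsienko--Redou operators. Case, Lin and Yuan \cite{CLY} construct curved versions of them from the ambient metric for $\ell\leq n/2$, and note that this restriction is not needed for $n$ odd. For $n$ even and $\ell>n/2$, Theorem \ref{main} determines when there is a curved version with nonzero term $\si\De^\ell f$.

For the modules $F=F_{0,w}$ with $w\geq1$, Theorem \ref{long} is the theorem of Gover and Hirachi \cite{GH}, whose first case is due to Graham \cite{Gr}. Our proof does not use these results. Deformations of the flat metric are also the basis of \cite{GH}, where a specially chosen family of metrics is analysed. In the physics literature, the nonexistence of high powers of the Laplacian is related to the absence of a primary energy-momentum tensor, see \cite{SVZ}, and \eqref{ward} is the corresponding Ward identity. What we add is the functional $\tau$, which reduces \eqref{ward} to a statement about finite-dimensional modules. Together with \cite{ES} and \cite{GJMS}, Theorem \ref{long} decides for every flat invariant operator between irreducible bundles whether it has a curved analogue.

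The problem was originally posed in \cite{DLO} for symbols of all degrees at once. In that form the answer is as follows.

\begin{corollary}
Let $w,s\in\bbR$, $t=w+\frac n2$ and $t^*=s-t$. The full space of symbols of operators $\cE[w]\to\cE[w-s]$ admits a natural conformally invariant quantization if and only if one of the following holds:
\begin{itemize}
\item[(a)] $s\notin\{2,3,\ldots\}\cup\{\frac n2+1,\frac n2+2,\ldots\}$;
\item[(b)] $t,t^*$ are positive integers, $|t-t^*|\leq1$ and $s\leq s_n$, where $s_n=n-1$ if $n$ is odd or $n=4$, and $s_n=\frac n2$ otherwise;
\item[(c)] $n$ is odd, $s\in\{\frac n2+1,\frac n2+2\}$ and $1\in\{t,t^*\}$.
\end{itemize}
\end{corollary}

\begin{proof}
We intersect the conditions \eqref{table} over all $k,\ell$, with $\de=2\ell-s$.

Weights in $\Si'_\ell$ occur exactly when $s\in\{2,3,\ldots\}$. The condition $w\in\cB_j$ says that $t$ is an integer and $|t-t^*|\leq j-1$. The least $j$ is $1$ for $s$ even and $2$ for $s$ odd. So these conditions together say that $t$ is an integer and $|t-t^*|\leq1$.

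Weights in $\Si''_{k,\ell}$ occur exactly when $s-\frac n2=2\ell-j+k$ is a positive integer. They require $t$ or $t^*$ to lie in $\{\ell-j+1,\ldots,\ell\}$. The pair $(\ell,j)=(1,1)$ gives $1\in\{t,t^*\}$, and this is the only condition for $s\leq\frac n2+2$. For $s\geq\frac n2+3$, the pair $(2,1)$ gives $2\in\{t,t^*\}$ as well, so $s=3$, which is impossible. For $n$ even and $s>\frac n2$, the conditions of these two paragraphs force $s\leq3$, hence $n=4$ and $s=3$.

Weights in $\Si^0_k$ occur exactly for integers $s\geq n$, and doubly critical weights occur only for such $s$. For $n$ even, these $s$ have already been excluded. For $n$ odd they are excluded too, since both $w$ and $t$ would have to be integers.
\end{proof}

\section{Examples}

We illustrate the classification in dimension $n=4$.

\begin{example}
Consider the leading term $\si^{a_1\ldots a_k}\na_{a_1}\cdots\na_{a_k}\De^3$ with $\de=0$. For every $k$, a flat quantization exists exactly on $\cE[1]$. Let $Q_0$ be the operator of type $(k,0,0,-3)$ from Proposition \ref{tracefree}. Formula \eqref{formula} reads
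$$
D^*D^*Q_0(\si,\Box DDf)=8k(k-1)\,\si^{a_1\ldots a_k}\na_{a_1}\cdots\na_{a_k}\De^3f+lot.
$$
This is a curved quantization for $k\geq2$, although $\De^3$ has no curved analogue. The values $k=0$ and $k=1$ fall under case (vi), so no other formula works either. In particular, $\si^a\na_a\De^3$, with $\si$ a vector field, cannot be completed to a conformally invariant operator on densities of any weight.
\end{example}

\begin{example}
Consider the leading term $\si\De^4$. The weight $\de=3$ falls under case (iii), so a curved quantization exists exactly for $w\in\{-1,0,1,2\}$. For $w=2$ one can take
$$
(D^AD^BD^C\si)\,\Box D_AD_BD_Cf=-1152\,\si\De^4f+lot.
$$
The weight $\de=2$ falls under case (v). A flat quantization exists for $w\in\{0,1,2\}$, and a curved one only for $w\in\{0,2\}$. The weights $\de=0$ and $\de=1$ fall under case (vi), and there is no curved quantization for any $w$.
\end{example}

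\end{document}
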